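\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Isometry groups of open manifolds with positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compactly generated Lie groups are isometry groups of open manifolds with positive Ricci curvature. The answer involves an obstruction that volume growth does not detect, and the same obstruction gives lower bounds of the sharp order on the dimension of the manifold.
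\end{abstract}

\maketitle

The isometry group of a Riemannian manifold is a Lie group, possibly with infinitely many components, and a basic problem is to decide which groups a given curvature condition allows. Recall that a Lie group $G$ with identity component $G_0$ is compactly generated exactly when $G/G_0$ is finitely generated. We call $G$ \textit{distal} if all eigenvalues of $\Ad(g)$ have modulus $1$ for every $g\in G$.

For an open (complete and noncompact) manifold with positive sectional curvature, Gromoll-Meyer showed that the isometry group is compact \cite{GM69}. With nonnegative sectional curvature, Cheeger-Gromoll showed that the same holds after splitting off a Euclidean factor \cite{CG72}. Positive Ricci curvature allows many more groups. Noncompact abelian ones appear in the examples of Nabonnand \cite{Nab80} and B\'erard-Bergery \cite{Ber86}, and Wei constructed isometric actions of all simply connected nilpotent Lie groups \cite{Wei88}. By the work of Milnor, Gromov, and Wilking \cite{Mil68,Gro81,Wil00}, the finitely generated groups that occur as deck groups under $\Ric\ge0$ are exactly the virtually nilpotent ones. To our knowledge, the corresponding classification of Lie groups has remained open. Volume comparison forces polynomial growth, which for a connected group is equivalent to being distal \cite{Gui73,Jen73}. For a disconnected group, however, growth says nothing about the action on a compact normal subgroup.

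In this paper, we solve the problem for all compactly generated groups.

\begin{thmA}
For a compactly generated Lie group $G$, the following are equivalent.\\
(1) $G$ is isomorphic to the full isometry group of an open manifold with $\Ric>0$.\\
(2) $G$ is isomorphic to a closed subgroup of the isometry group of a complete manifold with $\Ric\ge 0$.\\
(3) $G/G_0$ is virtually nilpotent and $G$ is distal.
\end{thmA}

Polynomial growth is therefore not sufficient. For example, if $\Z$ acts on $T^2$ by a hyperbolic matrix, then $T^2\rtimes\Z$ has linear growth but fails (3). The proof also shows that a real Lie algebra is the algebra of all Killing fields of an open manifold with $\Ric>0$ if and only if every $\ad X$ has purely imaginary spectrum. We do not classify the groups that are not compactly generated; such groups occur by the work of Bru\`e-Naber-Semola \cite{BNS25}.

One may next ask how large the dimension has to be. For $m\ge2$, let $J_m$ be the unipotent $m\times m$ Jordan block, and put
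$$G_m=T^m\rtimes \Z,\qquad F_m=\R^m\rtimes\R,$$
where $t$ acts by $J_m^t$. The group $G_m$ has linear growth. The filiform nilpotent group $F_m$ has growth of order $1+m(m+1)/2$. Volume comparison thus gives no bound growing with $m$ for the first group and a quadratic one for the second. The true order is cubic for both.

\begin{thmB}
Let $G$ be $G_m$ or $F_m$. If $G$ acts effectively by isometries on a complete $n$-manifold with $\Ric\ge0$, then $n\ge m^3/128$. On the other hand, $G$ is the full isometry group of an open manifold with $\Ric>0$ and dimension at most $25m^3$.
\end{thmB}

The closest earlier estimate is due to Navarro-Pan-Zhu \cite{NPZ26}: if $M^n$ is open with $\Ric\ge0$ and sublinear diameter growth, and $\pi_1(M)$ contains a torsion-free nilpotent group of rank $k$ and step $s\ge2$, then $n\ge 4s(s-1)+k+1$. Theorem B makes no assumption at infinity. Its proof needs Killing fields, so it does not apply to discrete groups.

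Our examples are built from the warped products of Nabonnand and Wei, in which the orbits of a nilpotent group $N$ shrink at infinity. As in Wilking's work, we enlarge $N$ to a semidirect product $N\rtimes K$ with $K$ compact. Losert proved that a compactly generated group of polynomial growth embeds in such a product if it has no nontrivial compact normal subgroup \cite{Los20}. This does not extend to all groups in Theorem A: an element of $N\rtimes K$ normalizing a torus acts on it with finite order, so $G_m$ does not embed. We show instead that every group satisfying (3) is, up to finite index, a discrete quotient of a closed subgroup of some $N\rtimes K$ (Section \ref{subsec_actions}). We then remove the unwanted isometries (Section \ref{subsec_full}). For the obstruction, we start from the $L^2$ bound for the Hessian of a distance function along a minimal geodesic, which also underlies the work of Colding-Naber \cite{CN12}. It shows that $\Ad(g)$ grows at most polynomially in the displacement of $g$ (Proposition \ref{poly}). Keeping track of all singular values gives Theorem B.

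\section{The groups and their actions}

Riemannian manifolds below are connected, complete, and of dimension at least $2$. Lie groups are second countable and actions are smooth.

\subsection{Invariant metrics on $N\times\R^k$}\label{subsec_metric}

We begin with a version of Wei's construction \cite{Wei88}. We give the calculation because we need the extra symmetry and the value of $k$.

Let $N$ be a simply connected nilpotent Lie group, with lower central series $\mathfrak n=\mathfrak n_1\supset\mathfrak n_2\supset\cdots$, and let $K$ be a compact Lie group acting on $N$ by automorphisms. We set
$$a_j=2j-1,\qquad d_j=\dim \mathfrak n_j/\mathfrak n_{j+1},\qquad b=\sum_j a_j^2d_j,\qquad k=8b+2.$$

\begin{prop}\label{metric}
There is a complete metric on $N\times\R^k$ with positive and bounded Ricci curvature that is invariant under the action of $N\rtimes K$ on the first factor.
\end{prop}

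\begin{proof}
Fix a $K$-invariant inner product on $\mathfrak n$, and let $V_j$ be the orthogonal complement of $\mathfrak n_{j+1}$ in $\mathfrak n_j$. With $s=1+r^2$ and $0<\epsilon\le1$, put
$$f=rs^{-1/4},\qquad h=\epsilon s^{-1/2}.$$
Let $g_r$ be the left-invariant metric on $N$ obtained by multiplying lengths in $V_j$ by $h(r)^{a_j}$. Then
$$g=dr^2+f(r)^2ds_{k-1}^2+g_r$$
is a smooth, complete, $N\rtimes K$-invariant metric on $N\times\R^k$.

We have $[V_i,V_j]\subset\bigoplus_{l\ge i+j}V_l$, and $a_l-a_i-a_j\ge1$ for $l\ge i+j$. Hence the structure constants in a $g_r$-orthonormal basis are $O(h)$, and
$$|\Ric_{g_r}|\le C_0\epsilon^2/s$$
with $C_0$ independent of $r$ and $\epsilon$.

The shape operator $P$ of a level set of $r$ equals $f'/f$ on the sphere and $P_j=-a_jr/s$ on $V_j$. If $e$ is a left-invariant field in $V_j$, then $\langle\nabla_ee,X\rangle=\langle[X,e],e\rangle=0$ on $(N,g_r)$ for all $X\in\mathfrak n$. So $P$ is divergence free on the level set, and $\Ric(\partial_r,\cdot)$ vanishes on it by the Codazzi equation. The other components are
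$$\Ric(\partial_r,\partial_r)=-\tr(P'+P^2),\qquad \Ric|_{\partial_r^\perp}=\Ric_{\mathrm{level}}-P'-(\tr P)P.$$
We calculate
$$0<f'\le1,\qquad \frac{f'}{f}=\frac{2+r^2}{2rs},\qquad -\frac{f''}{f}=\frac{6+r^2}{4s^2}\ge\frac1{4s},\qquad -P_j'\ge-\frac{a_j}{s}.$$
Write $a=\sum a_jd_j\le b$. For unit vectors $U$ tangent to the sphere and $X$ tangent to $N$, we obtain
\begin{align*}
\Ric(\partial_r,\partial_r)&\ge \frac{k-1}{4s}-\frac{a+b}{s}\ge\frac1{4s},\\
\Ric(U,U)&=-\frac{f''}{f}+(k-2)\frac{1-(f')^2}{f^2}+\frac{arf'}{sf}\ge\frac{1}{4s},\\
\Ric(X,X)&\ge \frac1s\left(\frac{k-1}{2}-b-1-C_0\epsilon^2\right)\ge\frac{2-C_0\epsilon^2}{s},
\end{align*}
and $\Ric(U,X)=0$. For small $\epsilon$, this gives $\Ric\ge 1/(4s)$ on $\{r>0\}$, hence everywhere. All components depend only on $r$ and tend to $0$ as $r\to\infty$, so $\Ric$ is bounded.
\end{proof}

\subsection{Free actions of distal groups}\label{subsec_actions}

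\begin{defn}
A Lie group is \textit{admissible} if it acts freely, properly, and isometrically on an open manifold with positive and bounded Ricci curvature.
\end{defn}

\begin{lem}\label{closure}
(1) Every group $N\rtimes K$ as above is admissible.\\
(2) Closed subgroups, finite products, and quotients by discrete normal subgroups of admissible groups are admissible.\\
(3) If an open subgroup $G'$ of finite index in $G$ is admissible, then so is $G$.
\end{lem}

\begin{proof}
(1) Embed $K$ in some $SU(d)$, $d\ge2$, with a bi-invariant metric. The group $N\rtimes K$ acts on $(N\times\R^k)\times SU(d)$, by left translations through $K$ on the last factor. This action is free and proper.

(2) We restrict the action, take the product action, or let $G/\Lambda$ act on $\Lambda\backslash X$, where $X$ is the manifold on which $G$ acts. The last space is open by Myers' theorem.

(3) By (2), we can assume that $G'$ is normal. Let it act on $X$, and consider
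$$Z=\{\xi:G\to X\mid \xi(hy)=h\xi(y)\text{ for all }h\in G',\ y\in G\}\cong X^{[G:G']}$$
with the product metric. The formula $(g\xi)(y)=\xi(yg)$ defines an isometric action of $G$. Since $\xi\mapsto\xi(1)$ is $G'$-equivariant, $G'$ acts freely and properly on $Z$. Embedding $G/G'$ in some $SU(d)$, we get a free and proper action of $G$ on $Z\times SU(d)$.
\end{proof}

The next lemma treats connected groups by the semisimple splitting of Auslander-Green \cite{AG66}.

\begin{lem}\label{connected}
Let $L$ be a connected Lie group such that $\ad X$ has purely imaginary spectrum for every $X\in\mathfrak l$. Then $L$ is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{closure}(2), we can assume that $L$ is simply connected, with Levi decomposition $R\rtimes S$. The Killing form of $\mathfrak s$ is nonpositive, so $S$ is compact. The ideal $\mathfrak m=[\mathfrak l,\mathfrak r]$ consists of $\ad$-nilpotent elements. Let $\mathfrak c$ be the centralizer of $\mathfrak s$ in $\mathfrak r$, and let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak c$. Then $\mathfrak r=\mathfrak c+[\mathfrak s,\mathfrak r]$ and $\mathfrak c=\mathfrak h+[\mathfrak h,\mathfrak c]$, so $\mathfrak r=\mathfrak h+\mathfrak m$.

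For $X\in\mathfrak h$, let $\delta(X)$ be the semisimple part of $\ad X|_{\mathfrak r}$. Because $\mathfrak h$ is nilpotent, $\delta$ is linear and its values are commuting derivations. They have imaginary eigenvalues, commute with $\mathfrak s$, and map $\mathfrak r$ into $\mathfrak m$. Since $\delta$ vanishes on $\mathfrak h\cap\mathfrak m$, it extends linearly to $\mathfrak r$ with $\delta(\mathfrak m)=0$.

The closure $T$ of $\exp\delta(\mathfrak r)$ in $\mathrm{Aut}(R)$ is a torus. The compact group $K=T\times S$ acts on $R$, and it acts trivially on $\mathfrak r/\mathfrak m$. Thus $\delta$ integrates to a $K$-invariant homomorphism $\tau:R\to T$, and
$$R\rtimes K\to K,\qquad (x,\kappa)\mapsto\tau(x)\kappa$$
is a homomorphism restricting to the identity on $K$. Its kernel $N$ is diffeomorphic to $R$. The Lie algebra of $N$ is spanned by $\mathfrak m$ and the elements $X-\delta(X)$ with $X\in\mathfrak h$. All of these are $\ad$-nilpotent in the solvable algebra $\mathfrak r\rtimes\mathfrak t$, so $N$ is nilpotent by the theorems of Lie and Engel. Hence $L$ is a closed subgroup of $R\rtimes K=N\rtimes K$, and Lemma \ref{closure} applies.
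\end{proof}

To handle the components, we use Robinson's vanishing theorem \cite{Rob76}: if $W$ is a finite-dimensional real representation of a nilpotent group $\Gamma$ with no nonzero fixed vector, then $H^i(\Gamma;W)=0$ for all $i$.

\begin{lem}\label{supplement}
Let $G$ be a compactly generated distal Lie group with $G/G_0$ virtually nilpotent. Then $G$ contains a finitely generated torsion-free nilpotent subgroup $\Gamma$, not necessarily closed, such that $G_0\Gamma$ has finite index in $G$.
\end{lem}

\begin{proof}
Take the radical of $G_0$ and the closures of its derived subgroups, and refine by the maximal tori of the abelian quotients. We obtain closed connected normal subgroups $G_0=H_0\supset\cdots\supset H_q=1$ of $G$ such that each $H_i/H_{i+1}$ is semisimple, a torus, or a vector group.

We construct finitely generated nilpotent subgroups $\Gamma_i\subset G/H_i$ whose images in $G/G_0$ have finite index. The hypothesis provides $\Gamma_0$. Given $\Gamma_i$, let $E$ be its preimage in $G/H_{i+1}$, an extension of $\Gamma_i$ by $V=H_i/H_{i+1}$. It suffices to find a nilpotent subgroup $E'\subset E$ whose image in $\Gamma_i$ has finite index. Indeed, this image is finitely generated, and lifts of its generators to $E'$ generate a suitable $\Gamma_{i+1}$.

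If $V$ is semisimple, let $E'$ be the centralizer of $V$ in $E$. Its image has finite index because $\mathrm{Out}(\mathfrak v)$ is finite. It is a central extension of that image, hence nilpotent.

If $V$ is a torus, then $E$ acts on it by integer matrices. Let $E'\supset V$ be the finite index subgroup acting by matrices congruent to the identity modulo $3$. If $\zeta$ is an eigenvalue of such a matrix, then $(\zeta-1)/3$ is an algebraic integer. As $G$ is distal, all its conjugates have modulus at most $2/3$, so $\zeta=1$. By Kolchin's theorem, $E'$ acts trivially on the quotients of a flag of subtori. Thus $E'$ is nilpotent.

If $V$ is a vector group, let $V^0$ be the largest submodule that has a filtration with trivial $\Gamma_i$-modules as quotients. Then $V/V^0$ has no nonzero fixed vector, so $H^2(\Gamma_i;V/V^0)=0$ and the extension $E/V^0$ splits. The preimage $E'$ of a complement is nilpotent and maps onto $\Gamma_i$.

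Finally, we take for $\Gamma$ a torsion-free subgroup of finite index in $\Gamma_q$.
\end{proof}

\begin{thm}\label{admissible}
Every compactly generated distal Lie group $G$ with $G/G_0$ virtually nilpotent is admissible.
\end{thm}

\begin{proof}
Choose a composition series of the $G$-module $\mathfrak g$. On each irreducible quotient $W$, the image of $G$ is bounded (compare \cite{CoGu74}). Indeed, it spans a simple subalgebra of $\mathrm{End}(W)$, on which the trace form is nondegenerate, and the traces of its elements have modulus at most $\dim W$. Hence $G$ preserves an inner product on each $W$.

Let $A$ be the group of all automorphisms of $\mathfrak g$ that preserve the composition series and these inner products. It contains $\Ad(G)$, and all eigenvalues of its elements have modulus $1$. Being real algebraic, it has finitely many components. Let $\pi:\widetilde G_0\to G_0$ be the universal cover, and put $L=\widetilde G_0\rtimes A$. An element $(x,\alpha)\in L$ acts on the ideal $\mathfrak g\subset\mathfrak l$ by $\Ad(x)\alpha\in A$. It acts on the quotient $\mathfrak a\subset\mathrm{End}(\mathfrak g)$ by conjugation with $\alpha$. So $L$ is distal, and it is admissible by Lemmas \ref{connected} and \ref{closure}(3).

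Take $\Gamma$ from Lemma \ref{supplement} and give it the discrete topology. By Malcev's theorem, $\Gamma$ is a lattice in a simply connected nilpotent Lie group, so it is admissible. Now form $\widetilde G=\widetilde G_0\rtimes\Gamma$, where $\Gamma$ acts through $\Ad$, and consider the homomorphisms
\begin{align*}
\widetilde G&\to L\times\Gamma, & (x,\gamma)&\mapsto\big((x,\Ad(\gamma)),\gamma\big),\\
\widetilde G&\to G_0\Gamma, & (x,\gamma)&\mapsto\pi(x)\gamma.
\end{align*}
The first is a closed embedding, so $\widetilde G$ is admissible. The second is a surjective local isomorphism onto an open subgroup of finite index in $G$. The result follows from Lemma \ref{closure}(2) and (3).
\end{proof}

\subsection{Removing the extra isometries}\label{subsec_full}

Without curvature conditions, compact groups were realized as full isometry groups by Bedford-Dadok \cite{BD87} and Saerens-Zame \cite{SZ87}. Like them, we break the unwanted symmetry by an invariant perturbation. Ours takes the form of a warping function.

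\begin{prop}\label{full}
Suppose that $G$ acts freely, properly, and isometrically on an open $n_0$-manifold $X_0$ with positive and bounded Ricci curvature. Then $G$ is the full isometry group of an open manifold of dimension $2n_0+2$ with $\Ric>0$.
\end{prop}

\begin{proof}
Let $X=X_0\times\lambda X_0$, where lengths in the second factor are multiplied by $\lambda$, with the diagonal action of $G$. The supremum of $\Ric$ on each de Rham factor of the universal cover of $X_0$ is positive and finite. Hence, for large $\lambda$, none of these factors is isometric to one of the rescaled factors. By the uniqueness of the de Rham decomposition, every isometry of $X$ then has the form $\phi\times\phi'$, where $\phi$ and $\phi'$ are isometries of $X_0$.

Choose $x_0\in X_0$ and put $x_i=\exp_{x_0}(e_i)$, where $e_1,\dots,e_{n_0}$ is a basis of $T_{x_0}X_0$ consisting of short vectors. An isometry of $X_0$ is determined by its values at $x_0,\dots,x_{n_0}$. Let $O_1,\dots,O_q$ be the distinct $G$-orbits of the points $(x_0,x_i)$ and $(x_i,x_0)$, $0\le i\le n_0$.

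We claim that an isometry $\phi\times\phi'$ preserving each $O_j$ belongs to $G$. There are $g_i\in G$ with $\phi(x_0)=g_ix_0$ and $\phi'(x_i)=g_ix_i$. By freeness, all $g_i$ are equal to $g_0$, so $\phi'=g_0$. The points $(x_i,x_0)$ show in the same way that $\phi=g_0$.

The quotient $X/G$ is a manifold of positive dimension. On it, we take bump functions with disjoint compact supports such that the only positive local maximum of the $j$-th one is at the point $O_j$ and has value $j$. Let $u$ be the pullback of their sum to $X$. Then $O_j$ is the set of points where $u$ has a local maximum of value $j$. By the claim, every isometry of $X$ preserving $u$ belongs to $G$.

Metrics with trivial isometry group are dense among the smooth metrics on a closed surface \cite{Ebi70}. Let $Y$ be a $2$-sphere with such a metric and with Gauss curvature $K_Y>0$. On $M=X\times Y$, we consider
$$g_M=g_X+\delta^2w^2g_Y,\qquad w=1+\eta u.$$
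Its Ricci tensor is block diagonal and equals
$$\Ric_X-\frac{2\nabla^2w}{w}\ \text{ on } TX,\qquad \frac{K_Y}{\delta^2w^2}-\frac{\Delta w}{w}-\frac{|\nabla w|^2}{w^2}\ \text{ on }TY.$$
The support of $u$ is compact modulo $G$. So for small $\eta>0$, the eigenvalues of the first block are positive and bounded. For small $\delta>0$, those of the second block are larger than this bound. Thus $\Ric>0$, and every isometry of $M$ preserves $TX$ and $TY$.

It follows that an isometry of $M$ has the form $\Phi\times\psi$, where $\Phi$ is an isometry of $X$ and $w(\Phi(x))^2\psi^*g_Y=w(x)^2g_Y$ for all $x$. Comparing the areas of the fibers gives $w\circ\Phi=w$. Therefore $\Phi\in G$ and $\psi$ is the identity. The map $G\to\mathrm{Isom}(M)$ is a continuous bijective homomorphism, hence an isomorphism of Lie groups.
\end{proof}

\subsection{Killing fields along minimal geodesics}\label{subsec_killing}

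From now on, $M$ is a complete $n$-manifold with $\Ric\ge0$, and $\beta=4\sqrt{2(n-1)}$. Norms of matrices are Hilbert-Schmidt norms.

Let $\sigma:[0,\ell]\to M$ be a minimal geodesic of unit speed. For $0<t<\ell$, let $S(t)$ be the Hessian of $d(\sigma(0),\cdot)$ on $\dot\sigma(t)^\perp$, written in a parallel frame. It satisfies $S'+S^2+\mathcal R=0$, where $\mathcal R$ is the curvature operator along $\sigma$. We put $\rho(t)=\min\{t,\ell-t\}$.

\begin{lem}\label{hessian}
If $\ell\ge4$, then $\int_1^{\ell-1}|S|\,dt\le2\sqrt{n-1}\,\log(2\ell)$.
\end{lem}

\begin{proof}
The function $H=\tr S$ satisfies $H'\le-|S|^2\le-H^2/(n-1)$ and is finite on $(0,\ell)$. Hence
$$-\frac{n-1}{\ell-t}\le H(t)\le\frac{n-1}{t}.$$
Integrating by parts, we get
\begin{align*}
\int_1^{\ell-1}\rho|S|^2&\le H(1)-H(\ell-1)+\int_1^{\ell/2}H-\int_{\ell/2}^{\ell-1}H\\
&\le2(n-1)\big(1+\log(\ell/2)\big)\le2(n-1)\log(2\ell).
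\end{align*}
Since $\int_1^{\ell-1}\rho^{-1}\le2\log(2\ell)$, the Cauchy-Schwarz inequality gives the result.
\end{proof}

For positive definite quadratic forms $q,q'$ on a vector space, we write
$$\dist(q,q')=\Big(\sum_i\log^2s_i\Big)^{1/2},$$
where the $s_i^2$ are the eigenvalues of $q'$ relative to $q$. This is the distance of the symmetric space $GL/O$, in which a path $q_t$ has speed $\frac12|\dot q_t|_{q_t}$. For a Killing field $V$, we put
$$E_t(V)=|V|^2+|\nabla_{\dot\sigma}V|^2\quad\text{at }\sigma(t).$$

\begin{lem}\label{transfer}
Suppose that $|\sec|\le\kappa$ at the points $\sigma(t)$ with $\rho(t)\le2$, where $\kappa>0$. Let $\mathfrak v$ be a vector space of Killing fields on which $E_0$ is positive definite. Then, on $\mathfrak v$,
$$\dist(E_0,E_\ell)\le\beta\log(1+\ell)+C(n,\kappa).$$
\end{lem}

\begin{proof}
Along $\sigma$, we have $V=c\dot\sigma+J$, where $c$ is constant and $J$ is a normal Jacobi field. In particular, $\dim\mathfrak v\le2n-1$ and every $E_t$ is positive definite. If $\ell\le4$, the estimate follows from the Jacobi equation. So we assume that $\ell\ge4$.

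Put $W=\rho(J'-SJ)$. The Jacobi and Riccati equations give
$$J'=SJ+\frac{W}{\rho},\qquad W'=-SW+\frac{\rho'}{\rho}W.$$
Thus $y_V=(c,J,W)$ solves a linear system $y'=By$ with
$$|B|\le\sqrt2\,|S|+\frac{\sqrt{2(n-1)}}{\rho}.$$
Consider the forms $q_t(V)=|y_V(t)|^2$ on $\mathfrak v$. If $(V_i)$ is a $q_t$-orthonormal basis, then the vectors $y_{V_i}(t)$ are orthonormal, and $\dot q_t$ has entries $\langle(B+B^T)y_{V_i},y_{V_j}\rangle$. So the path $q_t$ has speed at most $|B|$. By Lemma \ref{hessian},
$$\dist(q_1,q_{\ell-1})\le\int_1^{\ell-1}|B|\le\beta\log(2\ell).$$

It remains to treat the two ends. Riccati comparison on the intervals $(0,1]$ and $[\ell-2,\ell-1]$ gives $S\le\sqrt\kappa\coth\sqrt\kappa$ at $t=1$ and $t=\ell-1$. At both times, we also have $\tr S\ge-(n-1)$. Hence $|S|\le C(n,\kappa)$ there, and $q_t$ is comparable to $E_t$ at these two times. By the Jacobi equation, $E_1$ is comparable to $E_0$, and $E_{\ell-1}$ to $E_\ell$. All constants depend only on $n$ and $\kappa$.
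\end{proof}

An isometry $g$ acts on the Lie algebra of Killing fields by the push-forward $g_*$, which is the adjoint action of $\mathrm{Isom}(M)$.

\begin{prop}\label{poly}
Fix $p\in M$ and a norm on the space of Killing fields. There is a constant $C$ such that
$$\|g_*\|\le C\big(1+d(p,gp)\big)^\beta$$
for all isometries $g$. Consequently, all eigenvalues of $g_*$ have modulus $1$.
\end{prop}

\begin{proof}
The space of Killing fields has finite dimension, so we can use the norm $\|V\|=\sup_{B_1(p)}|V|$, and we have $|\nabla V|(p)\le C\|V\|$. A curvature bound on $B_3(p)$ also holds on $B_3(g^{-1}p)$, for every $g$.

Let $x\in B_1(g^{-1}p)$, and let $\sigma$ be a minimal geodesic from $p$ to $x$. If $E_0(V)=0$, then $V(x)=0$. Otherwise, we apply Lemma \ref{transfer} to $\mathfrak v=\R V$. In both cases,
$$|V|(x)\le C\big(1+d(p,gp)\big)^\beta\|V\|.$$
Taking the supremum over $x$ bounds $\|g_*V\|$. Since $d(p,g^lp)\le|l|\,d(p,gp)$, the norms of $g_*^l$ grow at most polynomially as $l\to\pm\infty$. This proves the last statement.
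\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem \ref{admissible} and Proposition \ref{full} show that (3) implies (1), and (1) clearly implies (2).

Assume (2). Then $G$ is distal by Proposition \ref{poly}. For the components, we use Milnor's argument \cite{Mil68}. The compact set $\{g\in G\mid d(p,gp)\le2\}$ meets finitely many components of $G$, say $\nu$. Fix finitely many generators of $G/G_0$. There is a constant $D$ such that each element of word length at most $l$ has a representative $g\in G$ with $d(p,gp)\le Dl$. For one such representative per element, no point lies in more than $\nu$ of the balls $B_1(gp)$. By volume comparison, there are at most $\nu(Dl+1)^n$ such elements. Hence $G/G_0$ is virtually nilpotent by Gromov's theorem \cite{Gro81}.
\end{proof}

The statement on Lie algebras made after Theorem A follows from Lemma \ref{connected} and Propositions \ref{full} and \ref{poly}.

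\subsection{Unipotent actions and dimension}

\begin{prop}\label{jordan}
Let $\mathfrak v$ be an abelian Lie algebra of Killing fields on $M$ of dimension $m$. If an isometry $g$ preserves $\mathfrak v$ and acts on it by a single unipotent Jordan block, then
$$m^3-m\le96(n-1).$$
\end{prop}

\begin{proof}
Choose $p$ where $\mathfrak v(p)=\{V(p)\mid V\in\mathfrak v\}$ has maximal dimension. We first show that evaluation at $p$ is injective on $\mathfrak v$. Suppose that $V(p)=0$. For $V'\in\mathfrak v$, we have $\nabla_{V'}V=\nabla_VV'=0$ at $p$. As $\nabla V$ is skew-symmetric, its image at $p$ is orthogonal to $\mathfrak v(p)$. By maximality, we can write $V=\sum f_iV_i$ near $p$, where $V_i\in\mathfrak v$, the vectors $V_i(p)$ form a basis of $\mathfrak v(p)$, and $f_i(p)=0$. So the image also lies in $\mathfrak v(p)$. Hence $\nabla V(p)=0$, and $V=0$.

Thus $q(V)=|V(p)|^2$ is positive definite on $\mathfrak v$. We apply Lemma \ref{transfer} to a minimal geodesic from $p$ to $g^{-l}p$, where $l\ge1$. The form $E_0$ is comparable to $q$, and $E_\ell$ is comparable to $q\circ g_*^l$. The constants and the curvature bound near the endpoints do not depend on $l$. Since $\ell\le l\,d(p,gp)$, we get
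$$\dist(q,q\circ g_*^l)\le\beta\log l+O(1)\qquad\text{as }l\to\infty.$$

In a suitable fixed basis, $g_*^l$ is the $(m-1)$-th symmetric power of $\left(\begin{smallmatrix}1&l\\0&1\end{smallmatrix}\right)$. The singular values of this $2\times2$ matrix are comparable to $l$ and $l^{-1}$. So those of $g_*^l$ are comparable to $l^{m+1-2i}$, $1\le i\le m$. Dividing by $\log l$ and letting $l\to\infty$, we conclude that
$$\frac{m^3-m}{3}=\sum_{i=1}^m(m+1-2i)^2\le\beta^2=32(n-1).$$
\end{proof}

\begin{proof}[Proof of Theorem B]
We apply Proposition \ref{jordan} to the Lie algebra of $T^m$ or $\R^m$ and the element $g=(0,1)$. Because $m\ge2$, this gives $n\ge(m^3-m)/96\ge m^3/128$.

For the examples, we use Proposition \ref{metric} with $N=F_m$ and $K$ trivial. Here $d_1=2$ and $d_j=1$ for $2\le j\le m$, so
$$b=1+\frac{m(4m^2-1)}{3},\qquad n_0=\dim(N\times\R^k)=11+\frac{32m^3-5m}{3}.$$
The group $F_m$ acts freely and properly on $N\times\R^k$. Its closed subgroup $\R^m\rtimes\Z$ contains $\Z^m$ as a discrete normal subgroup with quotient $G_m$. Hence $G_m$ acts freely and properly on $\Z^m\backslash(N\times\R^k)$. In both cases, Proposition \ref{full} yields the required manifold, of dimension $2n_0+2\le25m^3$.
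\end{proof}

\end{document}
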